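\documentclass[11pt]{article}
\usepackage{fullpage,times}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Patrascu}{P\v{a}tra\c{s}cu}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{Offline Dominance Searching on the RAM, Below $n\lg n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give faster algorithms for offline dominance range searching with $n$ input points and $n$ query points. The model is the word RAM, the algorithms are Las Vegas, and $k$ is the output size.
\begin{enumerate}
\item In 4-d, we solve offline dominance reporting in $O(n\sqrt{\lg n}+k)$ expected time and offline dominance emptiness in $O(n\sqrt{\lg n})$ expected time. Consequently:
\begin{enumerate}
\item the $k$ enclosure pairs among $n$ axis-aligned rectangles can be listed in $O(n\sqrt{\lg n}+k)$ expected time;
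\item the maxima of $n$ points in 4-d can be found in $O(n\sqrt{\lg n})$ expected time.
\end{enumerate}
The best previous bounds were $O(n\lg n+k)$ and $O(n\lg n)$, by Chan, Larsen, and \Patrascu\ (SoCG'11), derandomized by Afshani, Chan, and Tsakalidis (ICALP'14). By a reduction of Kempa and Kociumaka (STOC'25), any further asymptotic improvement would give a faster algorithm for dictionary matching on binary strings.
\item In every constant dimension $d\ge5$, we reduce the time for offline dominance reporting from $O(n\lg^{d-3}n+k)$ to $O(n\lg^{d-4+o(1)}n+k)$. The same saving applies to emptiness and maxima.
\end{enumerate}
\end{abstract}

\section{Introduction}

Dominance searching is the case of orthogonal range searching in which every range is an orthant. In its \emph{offline} form we receive $n$ input points and $n$ query points in a constant dimension~$d$. The \emph{reporting} problem asks for all pairs $(p,q)$ such that the query point $q$ dominates the input point $p$, that is, $q$ is at least as large in every coordinate. We write $k$ for the number of these pairs. The \emph{emptiness} problem asks which query points dominate anything at all.

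We work in the standard word RAM with random bits. Coordinates are either word-size integers or pre-sorted. Integer sorting takes $O(n\lg\lg n)$ time~\cite{Han}, after which we only handle numbers of $O(\lg n)$ bits. Some such assumption is needed in 4-d, because finding maxima takes $\Omega(n\lg n)$ comparisons already in the plane~\cite{KLP}.

\subsection{Previous and New Bounds}

\paragraph{Reporting in 4-d and rectangle enclosure.}
Listing the pairs of axis-aligned rectangles in which one encloses the other is a textbook instance of 4-d dominance reporting~\cite{PS}. Lee and Preparata~\cite{LP} solved it in $O(n\lg^2n+k)$ time, and Gupta et al.~\cite{GJSD} in $O((n\lg n+k)\lg\lg n)$ time. Chan, Larsen, and \Patrascu~\cite{CLP} reached $O(n\lg n+k)$ expected time, and Afshani, Chan, and Tsakalidis~\cite{ACT} obtained that bound deterministically. To our knowledge it has not been improved since. In Section~\ref{sec:main} we obtain $O(n\sqrt{\lg n}+k)$ expected time.

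\paragraph{Emptiness and maxima.}
For the maxima of a point set in dimension $d\ge4$, the bound went from $O(n\lg^{d-2}n)$~\cite{KLP} to $O(n\lg^{d-3}n\lg\lg n)$~\cite{GBT} and then to $O(n\lg^{d-3}n)$~\cite{CLP,ACT}. We solve offline emptiness, and hence the maxima problem, in $O(n\sqrt{\lg n})$ expected time for $d=4$.

\paragraph{Higher dimensions.}
Ordinary divide-and-conquer would extend our 4-d result to the bound $O(n\lg^{d-3.5}n+k)$. We do better: for $d\ge5$ our expected time is $n\lg^{d-4}n\cdot2^{O(\sqrt{\lg\lg n})}+O(k)$. This is almost a full logarithmic factor below the previous $O(n\lg^{d-3}n+k)$.

\paragraph{The $n\sqrt{\lg n}$ barrier.}
The best bound known for counting inversions is $O(n\sqrt{\lg n})$, due to Chan and \Patrascu~\cite{CP}. Kempa and Kociumaka~\cite{KK} traced the difficulty of this and several other problems to a single one, dictionary matching on binary strings. That problem also reduces to 4-d dominance emptiness and to 4-d maxima (Section~\ref{sec:remarks}). Our 4-d bounds are therefore optimal unless dictionary matching has a faster algorithm.

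\subsection{Techniques}

The plan of Chan and \Patrascu~\cite{CP} is to use a range tree of fan-out $b=2^{\sqrt{\lg n}}$, spend linear time on each of its $\sqrt{\lg n}$ levels, and finish with subproblems of size $b^{O(1)}$, which are small enough for bit packing. For 4-d dominance, each node of the tree poses a 3-d problem whose points come in $b$ colors. Shallow cuttings split such a problem into small pieces, but the queries of each color need their own cutting. A point is then copied $b$ times, or $\lg b$ times with a binary tree on the colors, and nothing is gained.

Our main idea (Section~\ref{sec:group}) brings the number of copies down to a constant on average. We consider dyadic boxes all three of whose planar projections contain few corners of the cuttings. Of two intersecting dyadic boxes, one lies inside the other along at least two of the three axes. This limits the overlap among our boxes, and it lets each corner choose three of them in a way that nearby corners agree on. The whole reduction uses only sorting and scanning, apart from work on small random samples. It can therefore be run on packed words, and applied recursively it also solves the small subproblems.

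From~\cite{CLP} we take the use of random samples as shallow cuttings, and the trick of handling queries with large output by exchanging the roles of inputs and queries. The closest geometric work is Nekrich's, on online data structures. He covers a single shallow cutting by rectangles after discarding a few points~\cite{Nek21}, and he links nested cuttings along a range tree at several granularities~\cite{Nek20,Nek21}; Section~\ref{sec:locate} is an offline relative of the latter technique. Our choice of three boxes was suggested by the fact that the majority tournament of three linear orders has a dominating set of size three~\cite{ABKKW}, although we do not use that result.

\paragraph{Organization.}
Section~\ref{sec:prelim} sets up the tools. Section~\ref{sec:reduce} reduces an instance to many small ones. Section~\ref{sec:main} derives the time bounds and their applications. Proofs of two standard facts are in the appendix.

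\section{Preliminaries}\label{sec:prelim}

Write $p<q$ if $p$ is strictly smaller than $q$ in every coordinate, and $p\le q$ for the weak version. An \emph{instance} consists of a set $P$ of input points and a set $Q$ of queries, together called \emph{elements}. Its \emph{pairs} are the $(p,q)\in P\times Q$ with $p<q$. Weak dominance reduces to this by breaking ties.

An instance has \emph{size $m=2^\ell$} if it has at most $m$ elements and, on each axis, their coordinates are distinct members of $[m]=\{0,\dots,m-1\}$. Sorting produces this form; on ties we put queries first, which preserves the pairs. We treat reporting and emptiness together. For emptiness, set $k=0$ in all bounds. Hidden constants depend only on $d$.

Several instances can be merged into one by a \emph{direct sum}. In the $i$-th instance, replace the first two coordinates $x,y$ by $(i,x)$ and $(-i,y)$, ordered lexicographically. No pair then crosses between instances.

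\subsection{Batch Algorithms}

A \emph{batch algorithm} for size $2^\ell$ works on lists of $O(\ell)$-bit records. It performs $\ell^{O(1)}$ \emph{sorts} and \emph{scans}. A scan runs one of a fixed set of programs with $O(\ell)$ bits of memory. In each step the program does $O(1)$ word operations and then either reads the next record from one of $O(1)$ lists (possibly a list of random bits) or appends a record to one of $O(1)$ lists. The \emph{volume} of the algorithm is the total number of records sorted, read, or appended. The algorithm may also do arbitrary RAM computation, accessing records one at a time. The cost of this is its \emph{side time}.

With $O(1)$ sorts and scans we can remove duplicates, replace coordinates by ranks, or look up each record's key (or the successor of its key) in a table. We can also \emph{join} two lists, that is, list all pairs of records with equal keys. In each case the volume is linear in the input and output. The next lemma is the bit-packing technique of~\cite{CP}; see the appendix for it and for the join.

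\begin{lemma}\label{lem:batch}
Let $w=\lceil\lg n\rceil$. After $O(n)$ preprocessing, a batch algorithm with volume $V$ and side time $T$ can be run in time
\begin{enumerate}
\item[\rm(a)] $O(V+T+n)$, if $\ell=O(w)$;
\item[\rm(b)] $O(V\ell^2/w+T+\ell^{O(1)})$, if $\ell=O(\sqrt w)$ and the input and output lists are packed into words.
\end{enumerate}
\end{lemma}

We will fall back on the following \emph{naive algorithm}.

\begin{lemma}\label{lem:naive}
An instance of size $2^\ell$ with $s$ elements can be solved by a batch algorithm of volume $O(\ell^ds+k)$.
\end{lemma}
\begin{proof}
Try all $\ell^d$ ways to choose, on each axis, the most significant bit in which $p$ and $q$ differ. Keep the input points with a 0 in all chosen positions and the queries with a 1 in all of them, and join on the higher bits. Every pair appears exactly once. For emptiness, replace the join by a lookup.
\end{proof}

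\subsection{Corners and Shallow Cuttings}

Let $X\subseteq[m]^3$ have distinct coordinates on each axis. A \emph{location} is a member of $\{0,\dots,m\}^3$, where $m$ plays the role of $\infty$. For a location $v$, let $X_v=\{p\in X:p<v\}$. We call $v$ \emph{$X$-free} if $X_v$ is empty. The \emph{corners} of $X$ are the maximal $X$-free locations. The empty set has only the \emph{trivial} corner $(m,m,m)$.

We repeatedly use the following observation. If $X'\subseteq X$, then every corner $v$ of $X$ is $X'$-free, so $v\le v'$ for some corner $v'$ of $X'$.

\begin{lemma}\label{lem:corner}
\begin{enumerate}
\item[\rm(a)] A set $R$ has at most $2|R|+1$ corners. In time $(|R|+1)\ell^{O(1)}$ we can list them and build a structure that, given a location $g$, takes $\ell^{O(1)}$ time to find a corner $v\ge g$ or to report that $g$ is not $R$-free.
\item[\rm(b)] If $R$ contains each point of $X$ independently with the same probability, then $\Ex[\sum_v|X_v|]=O(|X|)$, where $v$ ranges over the corners of $R$.
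\end{enumerate}
\end{lemma}

Part (b) is a case of the Clarkson--Shor bound~\cite{CS}; the appendix proves both parts. In one place we also need deterministic shallow cuttings.

\begin{lemma}[Afshani~\cite{Afs}; Afshani and Tsakalidis~\cite{AT}]\label{lem:cut}
Given $X$ and $s\ge1$, one can compute in $O(|X|\lg|X|)$ time a set of $O(1+|X|/s)$ locations, called apexes, such that $|X_u|=O(s)$ for every apex $u$, and every location $v$ with $|X_v|\le s$ satisfies $v\le u$ for some apex $u$.
\end{lemma}

The lists $X_u$ have total size $O(|X|)$. With range trees, we can compute them in time $|X|\ell^{O(1)}$ and then find an apex above a given location in time $\ell^{O(1)}$.

\section{Reduction to Small Instances}\label{sec:reduce}

All our bounds come from the following reduction.

\begin{theorem}\label{thm:reduce}
For each $d\ge4$ there is an integer $\gamma\ge2$ with the following property. Let $m=2^\ell$, and let $\kappa$ be an integer with $\lg\ell\le\kappa\le\ell/\gamma$. A Las Vegas batch algorithm reduces an instance of size $m$ to $d$-dimensional instances of size $2^{\gamma\kappa}$. Their expected number is $O((\ell/\kappa)^{d-3}m/2^{\gamma\kappa})$, and for reporting they have at most $6k$ pairs in total. Including the assembly of the answer, the expected volume is $O((\ell/\kappa)^{d-3}m+k)$ and the expected side time is $O((\ell/\kappa)^{d-3}m/2^\kappa)$.
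\end{theorem}

\subsection{Setup}\label{sec:setup}

Let $c$ be a sufficiently large multiple of 8, and put
\[ b=2^\kappa,\qquad K=b^c,\qquad \beta=b^{d-3},\qquad \gamma=4c+1. \]
Let $r$ be the least power of two with $r\ge\ell/\kappa$. Then $\ell\le b$ and $2K^4\le m\le b^r$.

\paragraph{Labels.}
Write coordinates $5,\dots,d$ with $r$ digits in base $b$. For each of the $r^{d-4}$ ways to choose one digit position on each of these axes, we form a \emph{labeled instance}. The $d-4$ chosen digits of an element are its \emph{label}. We take the direct sum over the values of the more significant digits, and keep only the first four coordinates, in rank space. We call these $x,y,z,t$.

A pair $(p,q)$ is \emph{wanted} if $p<q$ in $x,y,z,t$ and every digit of $p$'s label is smaller than the corresponding digit of $q$'s. Each original pair is wanted in exactly one labeled instance, and nothing else is wanted. For $d=4$ there is one labeled instance and the condition on labels is vacuous.

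Until Section~\ref{sec:finish} we fix a labeled instance. Comparisons of points, corners, and the notation $X_v$ refer to $x,y,z$ only.

\paragraph{The tree.}
We use a $b$-ary tree over the $t$-axis. For $0\le j\le r$, its \emph{nodes at height $j$} partition $[m]$ into intervals of length $K^3b^j$ (or one interval, if this exceeds $m$). A \emph{class at height $j$} consists of the input points with a given label in a given node at height $j$.

A \emph{chunk} is a pair $(j,h)$, where $h\le r$ is a power of two and $j\in[r]$ is a multiple of $h$. There are $2r-1$ chunks. If $h<r$, the \emph{parent} of $(j,h)$ is the chunk $(j',2h)$ with $j'\in\{j,j-h\}$. For a query $q$, the \emph{target set} $S_{j,h}(q)$ consists of the input points that
\begin{itemize}
\item have a label smaller than $q$'s in every digit,
\item lie in the same height-$(j+h)$ node as $q$, and
\item lie in a height-$j$ node to the left of $q$'s.
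\end{itemize}
We index the target sets of a chunk by the label and the height-$j$ node of $q$. There are at most $\beta m/K^3$ target sets per chunk, and at most as many classes per height. An input point belongs to at most $b^{h+d-4}\le\beta^h$ target sets of the chunk. Also, $S_{j,h}(q)\subseteq S_{j',2h}(q)$.

A wanted pair $(p,q)$ either lies within one node at height 0, or has $p\in S_{j,1}(q)$ for exactly one $j$.

\paragraph{Samples.}
Give each input point an independent random number of $\lg(K^r)=O(\ell)$ bits. For each multiple $a$ of $1/8$ with $0\le a<r$, let $R_a$ be the set of points whose number is less than $K^{r-a}$. Let $R_r=\emptyset$. These sets are nested, $R_0=P$, and $\Ex|R_a|\le m/K^a$. Put $\lambda=c_0\ell$ for a large constant $c_0$. With probability $1-m^{-\Omega(c_0)}$ the following holds for every class or target set $S$, all $a'\le a$, and every location $v$:
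\begin{equation}\label{eq:net}
\text{if $v$ is $(R_a\cap S)$-free, then } |(R_{a'}\cap S)_v|\le\lambda K^{a-a'}.
\end{equation}
Indeed, for $a<r$, condition on $R_{a'}$. A fixed set of more than $\lambda K^{a-a'}$ of its points avoids $R_a$ with probability at most $e^{-\lambda}$. For $a=r$, apply a Chernoff bound to $|R_{a'}|$, whose mean is at most $K^{r-a'}$. A union bound over $m^{O(1)}$ cases proves the claim.

We assume (\ref{eq:net}) in the analysis. Correctness uses it only to bound the sizes of the subproblems and to find the apexes in Section~\ref{sec:group}. We check these two things, and run the naive algorithm if a check fails. Even when (\ref{eq:net}) is false, all costs are $m^{O(1)}$, with an exponent depending only on $d$. For large $c_0$ this case adds $O(1)$ to each expectation.

Call a quantity \emph{negligible} if its expectation is $O(m/b)$. Since $\beta$ and $\lambda$ are $b^{O(1)}$, any quantity with expectation
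\[ (\beta\lambda)^{O(h)}\,m/K^{h/2}\qquad(h\ge1) \]
is negligible once $c$ is large; the hidden exponents below do not depend on $c$. Every table in this section is built in negligible side time. Thus looking up $O(m)$ records in it has expected volume $O(m)$.

\subsection{Locating Queries and Listing Conflicts}\label{sec:locate}

We need two kinds of information at each of the $r$ heights, and can afford only constant volume per element per height. We get both by passing from each chunk to its two halves. A chunk $(j,h)$ uses the sample $R_h$, which is sparse enough to pay for tables of size $K^{3h/8}b^{O(h)}$ per corner.

\begin{lemma}\label{lem:locate}
With expected volume $O(rm)$ and expected side time $O(rm/b)$, we can do one of the following for each query $q$:
\begin{itemize}
\item find, for every $j\in[r]$, a corner $v_j(q)\ge q$ of $R_1\cap S_{j,1}(q)$; or
\item declare $q$ \emph{deep}, which happens only if $q$ forms a wanted pair with a point of $R_1$.
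\end{itemize}
\end{lemma}
\begin{proof}
For each chunk $(j,h)$ and each query $q$ not yet declared deep, we find a corner of $R_h\cap S_{j,h}(q)$ above $q$. For the chunk $(0,r)$ this is the trivial corner. Consider another chunk $(j,h)$, whose parent $(j',2h)$ has been processed.

First we change the target set. Each target set $S'$ of the parent determines a target set $S\subseteq S'$ of $(j,h)$. We tabulate, for each corner of $R_{2h}\cap S'$, a corner of $R_{2h}\cap S$ above it. The table has at most $2\beta^{2h}|R_{2h}|+\beta m/K^3$ entries. One lookup gives each query a corner of $R_{2h}\cap S_{j,h}(q)$.

Then we change the sample from $R_{2h}$ to $R_h$ in eight rounds. A round goes from $R_a$ to $R_{a'}$, where $a'=a-h/8$. For each target set $S$ and each corner $v$ of $R_a\cap S$, compute $L=(R_{a'}\cap S)_v$ with a range tree on the sample. By (\ref{eq:net}), $|L|\le\lambda K^{h/8}$. The coordinates of $v$ and of the points of $L$ span a grid of $(|L|+1)^3$ locations. For each grid location we tabulate a corner of $R_{a'}\cap S$ above it, or the fact that it is not free.

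A query $q\le v$ rounds its coordinates up to this grid, by three successor lookups. The result $g$ satisfies $q\le g\le v$, and $(R_{a'}\cap S)_g=L_g=L_q$. If $g$ is free, the table gives the new corner for $q$. Otherwise $q$ forms a wanted pair with a point of $R_{a'}\subseteq R_1$, and we declare it deep.

The target sets that meet $R_{a'}$ have at most $3\beta^h|R_{a'}|$ corners of $R_a$ in total. Each other target set has a single grid location. As $a'\ge h$, the side time of a round is at most
\[ \lambda^{O(1)}\left(K^{3h/8}\beta^h|R_h|+\beta m/K^3\right), \]
which is negligible. The expected volume is $O(m)$ per chunk.
\end{proof}

\begin{lemma}\label{lem:list}
With expected volume $O(rm)$ and expected side time $O(rm/b)$, we can list $X_v$ for every class $X$ at every height $j\in[r]$ and every corner $v$ of $R_1\cap X$.
\end{lemma}
\begin{proof}
For each chunk $(j,h)$ we compute the lists $X_v$ for the classes $X$ at height $j$ and the corners $v$ of $R_h\cap X$. For $(0,r)$ these are the classes themselves. For another chunk we start from the lists of its parent $(j',2h)$, and again use eight rounds, each going from $R_a$ to $R_{a'}$ with $a'=a-h/8$. The \emph{old} classes of a round are those at height $j'$ in the first round, and those at height $j$ afterwards. In either case, a class at height $j$ is a disjoint union of at most $b^h$ old classes. By Lemma~\ref{lem:corner}(b), the old lists and the new lists both have expected total size $O(m)$.

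For each class $X$ at height $j$, each corner $v$ of $R_{a'}\cap X$, and each old class $X'\subseteq X$, we issue a \emph{request} for $X'_v$. We send it to a corner $v'\ge v$ of $R_a\cap X'$. Then $X'_v$ is a subset of the known list $X'_{v'}$. There are at most $3b^h|R_{a'}|$ requests with nontrivial $v$, and at most one with trivial $v$ per old class.

Split the requests at each $v'$ into batches of $\mu=\lambda b^hK^{h/8}$, the last batch possibly smaller. The corners in a batch of $s$ requests span a grid of at most $s^3$ locations. For each grid location $g$ we tabulate the requests with $v\ge g$. Give each batch its own copy of $X'_{v'}$. Each copied point $p$ moves every coordinate to the next strictly larger grid value, and is discarded if there is none. The resulting location $g$ satisfies $g\le v$ exactly when $p<v$. A join with the table therefore answers all requests.

A corner $v'$ with $e$ nontrivial requests has at most $1+e/\mu$ batches, and $|X'_{v'}|\le\lambda K^a$ by (\ref{eq:net}). The number of copied points thus exceeds the total size of the old lists by at most
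\[ \lambda K^a\cdot 3b^h|R_{a'}|/\mu\ =\ 3K^{a'}|R_{a'}|, \]
which has expectation $O(m)$. A batch has a table of size at most $s^4\le\mu^3s$, and of size 1 if it holds only a trivial request. So the side time is at most $\lambda^{O(1)}(\mu^3b^h|R_h|+\beta m/K^3)$, which is negligible.
\end{proof}

\subsection{Forming the Groups}\label{sec:group}

We now turn the information of the last two lemmas into small subproblems.

\begin{lemma}\label{lem:group}
Fix $j\in[r]$. With expected volume $O(m)$ and negligible side time, we can form sets of elements, called \emph{groups}, such that:
\begin{enumerate}
\item[\rm(a)] each group lies in one node at height $j+1$ and has at most $K^4/2$ input points;
\item[\rm(b)] the expected total size of the groups is $O(m)$;
\item[\rm(c)] each wanted pair $(p,q)$ with $p\in S_{j,1}(q)$ and $q$ not deep lies in at least one and at most three groups.
\end{enumerate}
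\end{lemma}

We describe the construction inside one node at height $j+1$; the sorts and scans handle all these nodes together. The node contains at most $\beta$ classes at height $j$. It has at most $\beta$ target sets for the chunk $(j,1)$, each a union of such classes.

For each class $X$, call the corners of $R_1\cap X$ \emph{fine} and those of $R_2\cap X$ \emph{coarse}. Corners of different classes count as distinct. For each fine corner $v$, fix a coarse corner $\hat v\ge v$ of the same class. Let $N$ be the number of coarse corners in the node. The sum of $N$ over all nodes is at most $2|R_2|+\beta m/K^3$, with expectation $O(m/K^2)$.

\paragraph{Light boxes.}
A \emph{dyadic interval} is a set $\{i2^s,\dots,(i+1)2^s-1\}\subseteq[2m]$. Dyadic rectangles and boxes are products of two and three dyadic intervals. The \emph{shadows} of a box are its projections to the three coordinate planes. We write $\langle p,v\rangle$ for the smallest dyadic box containing $p$ and $v$. We make three definitions.
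\begin{itemize}
\item A dyadic rectangle in a coordinate plane is \emph{crowded} if more than $\sqrt K$ coarse corners project into it.
\item A dyadic box is \emph{light} if it contains a coarse corner and has no crowded shadow.
\item A dyadic rectangle in a coordinate plane is \emph{marked} if it contains a shadow of $B\cap B'$ for some intersecting light boxes $B,B'$, possibly equal.
\end{itemize}
A location lies in $O(\ell^3)$ dyadic boxes, and projects into $O(\ell^2)$ dyadic rectangles. So there are $O(\ell^3N)$ light boxes and $O(\ell^2N/\sqrt K)$ crowded rectangles.

\begin{lemma}\label{lem:overlap}
A light box meets $O(\ell^3\sqrt K)$ light boxes. Hence there are $O(\ell^8\sqrt K\,N)$ marked rectangles.
\end{lemma}
\begin{proof}
Let the light boxes $B$ and $B'$ meet. On each axis their sides are nested, and on two of the three axes the inclusion has the same direction. So in some coordinate plane, the shadow of one box contains the shadow of the other.

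Fix $B$ and this plane. Suppose the shadow of $B$ is the larger one. Then $B'$ contains one of the at most $\sqrt K$ coarse corners that project into it, which leaves $O(\ell^3\sqrt K)$ choices for $B'$. Otherwise there are $O(\ell^2)$ choices for the shadow of $B'$. It is not crowded, so there are at most $\sqrt K$ choices for a coarse corner in $B'$, and then $O(\ell)$ choices for the third side.

Thus there are $O(\ell^6\sqrt K\,N)$ intersecting pairs, and each marks $O(\ell^2)$ rectangles.
\end{proof}

For a location $g$ and an axis $\xi$, let $G_\xi(g)$ be the light box containing $g$ whose side on axis $\xi$ is longest, if any light box contains $g$. Break ties by the lexicographic order of the three side lengths. The next lemma is the heart of the algorithm.

\begin{lemma}\label{lem:key}
Let $M$ be a dyadic box that is contained in a light box and has no marked shadow. Then there is an axis $\xi$ such that $G_\xi(g)$ is the same box for all $g\in M$.
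\end{lemma}
\begin{proof}
Say that a light box meeting $M$ is \emph{thin} on an axis if its side is a proper subset of $M$'s side. On an axis where it is not thin, its side contains $M$'s side.

No light box $B$ is thin on two axes, since a shadow of $M$ would then contain a shadow of $B\cap B$. Suppose next that $B$ is thin on one axis and $B'$ on another. On each of these two axes, the side of the thin box lies inside $M$'s side, which lies inside the side of the other box. On the third axis both sides contain $M$'s. So $B$ and $B'$ intersect, and a shadow of $M$ contains a shadow of $B\cap B'$. This is again impossible.

Hence there is an axis $\xi$ such that no light box meeting $M$ is thin on either of the other two axes. Let $g\in M$. Some light box contains $M$, so $G_\xi(g)$ exists and is not thin on $\xi$ either. Therefore $G_\xi(g)\supseteq M$. For $g,g'\in M$, each of $G_\xi(g)$ and $G_\xi(g')$ now contains both $g$ and $g'$. They must have the same side lengths, and so they coincide.
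\end{proof}

\paragraph{Exceptional points.}
An \emph{incidence} is a pair $(p,v)$, where $v$ is a fine corner of a class $X$ and $p\in X_v$. Lemma~\ref{lem:list} has listed these, and their expected number over all nodes is $O(m)$. An incidence is \emph{regular} if $\langle p,\hat v\rangle$ is light and $\langle p,v\rangle$ has no marked shadow. An input point is \emph{exceptional} if it has an incidence that is not regular. Let $E$ be the set of exceptional points of the node.

\begin{lemma}\label{lem:exc}
$|E|=O(\beta\ell^9K^{3/2}N)$.
\end{lemma}
\begin{proof}
Suppose that a shadow $\Sigma$ of $\langle p,v\rangle$ is marked, say the one in the $xy$-plane. Since $p<v$ and $\Sigma$ is minimal, $p$ projects into the lower-left quadrant of $\Sigma$ and $v$ into the upper-right quadrant. So $X_v$ contains every point of $X$ that projects into the lower-left quadrant and has $z$-coordinate at most $p$'s. By (\ref{eq:net}), $p$ is among the $\lambda K$ lowest points of $X$ over that quadrant. A marked rectangle thus accounts for at most $\beta\lambda K$ points.

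If instead $\langle p,\hat v\rangle$ is not light, then it has a crowded shadow, because it contains the coarse corner $\hat v$. The same argument, applied to $\hat v$, shows that a crowded rectangle accounts for at most $\beta\lambda K^2$ points. The total is $\beta\lambda\cdot O(K\cdot\ell^8\sqrt K\,N+K^2\cdot\ell^2N/\sqrt K)$.
\end{proof}

Over all nodes, the expected number of exceptional points is therefore $O(\beta\ell^9m/\sqrt K)$.

\paragraph{Algorithm.}
There are two kinds of groups. Deep queries are left out of both.
\begin{enumerate}
\item Each light box has a group. A non-exceptional point $p$ joins the groups of $G_x(v)$, $G_y(v)$, and $G_z(v)$ for each of its incidences $(p,v)$. A query $q$ joins the groups of $G_x(v_j(q))$, $G_y(v_j(q))$, and $G_z(v_j(q))$, if these boxes exist. Repeated memberships are removed.
\item For each target set $S$, apply Lemma~\ref{lem:cut} to $E\cap S$ with $s=\lambda K$. Each apex $u$ has a group, with input points $(E\cap S)_u$. By (\ref{eq:net}), each corner of $R_1\cap S$ lies below some apex, and we assign it one. A query $q$ with target set $S$ joins the group assigned to $v_j(q)$.
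\end{enumerate}

\paragraph{Analysis (proof of Lemma~\ref{lem:group}).}
We start with (c). Let $(p,q)$ be wanted, with $p\in S=S_{j,1}(q)$ and $q$ not deep. If $p$ is exceptional, then $p<q\le v_j(q)\le u$ for the assigned apex $u$, so the pair lies in exactly one group.

Otherwise, let $X\subseteq S$ be the class of $p$. There is a fine corner $v$ of $X$ with
\[ p<q\le v_j(q)\le v\le\hat v. \]
Then $(p,v)$ is an incidence, and it is regular. The box $M=\langle p,v\rangle$ has no marked shadow, lies in the light box $\langle p,\hat v\rangle$, and contains both $v$ and $v_j(q)$. By Lemma~\ref{lem:key}, $G_\xi(v)=G_\xi(v_j(q))$ for some axis $\xi$. So $p$ and $q$ share a group. They share at most three, since $q$ is in at most three groups of the first kind.

For (a), a group of the second kind has $O(\lambda K)$ input points. Suppose $p$ joins the group of a light box $G$ through the incidence $(p,v)$. Then the light box $\langle p,\hat v\rangle$ meets $G$ at $v$. By Lemma~\ref{lem:overlap}, there are $O(\ell^3\sqrt K)$ choices for this box. It contains at most $\sqrt K$ coarse corners, one of which is $\hat v$. Finally, $|X_{\hat v}|\le\lambda K^2$. So the group has $O(\ell^4K^3)$ input points, which is at most $K^4/2$ for large $c$.

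For (b), each query joins at most four groups, and each incidence creates at most three memberships. The groups of the second kind contain $O(\beta|E|)$ input points per node, which is negligible in total.

It remains to bound the cost. We list the crowded rectangles, the light boxes, and the marked rectangles by the enumerations used to count them. This takes side time $\ell^{O(1)}\sqrt K\,N$ per node. For each fine corner, and each corner of $R_1\cap S$ for a target set $S$, we tabulate $G_x,G_y,G_z$ using $O(\ell^3)$ dictionary searches. There are $O(\beta|R_1|+\beta m/K^3)$ such corners in all.

The box $\langle p,v\rangle$ is determined by $v$ and its three side lengths. Together with $\hat v$, it determines $\langle p,\hat v\rangle$. So regularity can be read from a table with $O(\ell^3)$ entries per fine corner. The cuttings take side time $\beta|E|\ell^{O(1)}$ per node, plus $\ell^{O(1)}$ per corner. All these costs are negligible. What remains is $O(1)$ sorts, scans, and lookups over the incidences and queries.\qed

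\subsection{Completing the Reduction}\label{sec:finish}

We now prove Theorem~\ref{thm:reduce}.

\paragraph{Pieces.}
Split the queries of each group into batches of $K^4/2$, the last possibly smaller. Each batch, with a copy of the group's input points, is a \emph{piece} of at most $K^4$ elements. By Lemma~\ref{lem:group}(a), this at most doubles the total size.

A piece formed at height $j$ is a $d$-dimensional instance. The coordinates of an element are $x,y,z$, the index of its height-$j$ node, and the $d-4$ digits of its label. The pairs of this instance are exactly the wanted pairs in the piece with $p\in S_{j,1}(q)$. Each node at height 0 also forms a piece, with coordinates $x,y,z,t$ and the label.

Over all heights and all labeled instances, the pieces have expected total size $O(r^{d-3}m)$. They are produced with expected volume $O(r^{d-3}m)$ and expected side time $O(r^{d-3}m/b)$. Let $Q'$ be the set of queries that are deep in some labeled instance. Every pair is a pair of at most three pieces, and of at least one if its query is not in $Q'$.

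\paragraph{Deep queries.}
For emptiness, the queries in $Q'$ are known to be nonempty, and we output them. For reporting, we follow~\cite{CLP}. By Lemma~\ref{lem:locate}, a query in $k_q$ pairs belongs to $Q'$ with probability at most $k_q/K$. So $\Ex|Q'|\le k/K$.

Negate all coordinates and repeat the construction once, with fresh samples, using $Q'$ as the input points and $P$ as the queries. The new pieces cover the remaining pairs, except those whose input point lies in the new deep set $P'\subseteq P$. Again $\Ex|P'|\le k/K$. We run the naive algorithm on $P'$ and $Q'$, with expected volume $O(\ell^dk/K+k)=O(k)$. Every pair is now a pair of at most six pieces.

\paragraph{Bundles.}
Each piece has at most $K^4\le2^{\gamma\kappa}/2$ elements. Pack the pieces greedily into bundles of at most $2^{\gamma\kappa}$ elements, so that all bundles but one are at least half full. Turn each bundle into an instance of size $2^{\gamma\kappa}$ by a direct sum and a reduction to rank space. Once these instances are solved, lookups translate their answers back to the original elements, and a sort removes duplicates. This has expected volume $O(r^{d-3}m+k)$. Since $r\le2\ell/\kappa$, the theorem follows.\qed

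\section{Offline Dominance Reporting}\label{sec:main}

Let $w=\lceil\lg n\rceil$ and $D=d-3$. We may assume that $n$ exceeds a large constant.

\subsection{The Case of Few Points}

\begin{lemma}\label{lem:small}
Let $\gamma\lg w\le\ell=O(\sqrt w)$. An instance of size $2^\ell$, packed into words, can be solved in expected time $O(2^\ell F+k)$, where $F=1$ for $d=4$ and $F=w^{(d-5)/2}\,2^{O(\sqrt{\lg w})}$ for $d\ge5$.
\end{lemma}
\begin{proof}
Fix a parameter $\rho\ge8\gamma$, and let $\sigma=\rho/(2\gamma)\ge4$. If $\ell\le\rho\lg w$, use the naive algorithm. Otherwise apply Theorem~\ref{thm:reduce} with $\kappa=\lceil\ell/\rho\rceil$, and recurse on the resulting instances. Here $\lg w\le\kappa\le2\ell/\rho$, so the theorem applies. The new parameter $\ell'=\gamma\kappa$ satisfies $\gamma\lg w\le\ell'\le\ell/\sigma$.

Run everything on packed words by Lemma~\ref{lem:batch}(b). Its additive term $\ell^{O(1)}$ is $O(2^\ell/w)$, because $\ell\ge2\lg w$. The expected side time of the reduction is $O(\rho^D2^\ell/w)$, because $2^\kappa\ge w$. The expected running time is thus at most $f(\ell)2^\ell+g(\ell)k$, where
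\[ f(\ell)\le C\rho^D\left(\ell^2/w+f(\ell')\right),\qquad g(\ell)\le C\ell^2/w+6g(\ell'), \]
for a constant $C$ independent of $\rho$. In the base case, Lemma~\ref{lem:naive} gives $f(\ell)=O(\ell^{d+2}/w)$ and $g(\ell)=O(\ell^2/w)$.

At depth $i$ of the recursion, $\ell^2/w$ has dropped to $O(\sigma^{-2i})$. As $\sigma^2\ge16$, we get $g(\ell)=O(1)$. The total depth $J$ satisfies $\sigma^J=O(\sqrt w)$, and
\begin{equation}\label{eq:f}
f(\ell)\ =\ O\left(\sum_{i<J}(C\rho^D)^{i+1}\sigma^{-2i}\ +\ (C\rho^D)^J\,\frac{(\rho\lg w)^{d+2}}{w}\right).
\end{equation}

For $d=4$ we have $D=1$. Choose a constant $\rho$ with $C\rho\le\sigma^{3/2}$. The sum in (\ref{eq:f}) is then geometric, and the last term is $O(w^{-1/4}\lg^6w)$. So $f(\ell)=O(1)$.

For $d\ge5$, choose $\rho=8\gamma\cdot2^{\sqrt{\lg w}}$. Then $J=O(\sqrt{\lg w})$, so $(C\rho^D)^{i+1}\le2^{O(\sqrt{\lg w})}\sigma^{Di}$ for all $i\le J$. Since $D\ge2$, each of the $J+1$ terms in (\ref{eq:f}) is at most $2^{O(\sqrt{\lg w})}w^{(D-2)/2}$.
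\end{proof}

\subsection{The General Case}

Reduce the input to rank space, so that it has size $m=O(n)$. Apply Theorem~\ref{thm:reduce} once with $\kappa=\lceil\sqrt w\,\rceil$. By Lemma~\ref{lem:batch}(a), this takes $O(nw^{D/2}+k)$ expected time, including packing the small instances and unpacking their answers. The small instances have expected total size $O(nw^{D/2})$ and at most $6k$ pairs. Lemma~\ref{lem:small} solves them in expected time $O(nw^{D/2}F+k)$. The factor $w^{D/2}F$ equals $\sqrt w$ for $d=4$, and $w^{d-4}2^{O(\sqrt{\lg w})}$ for $d\ge5$. This proves our main result.

\begin{theorem}\label{thm:main}
Offline dominance reporting on $n$ input points and $n$ query points, with $k$ pairs in the output, has a Las Vegas algorithm with expected running time
\begin{enumerate}
\item[\rm(a)] $O(n\sqrt{\lg n}+k)$ in dimension $4$;
\item[\rm(b)] $n\lg^{d-4}n\cdot2^{O(\sqrt{\lg\lg n})}+O(k)$ in any constant dimension $d\ge5$.
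\end{enumerate}
Offline dominance emptiness can be solved within the same bounds with $k=0$.
\end{theorem}

\subsection{Remarks}\label{sec:remarks}

\paragraph{Applications.}
Map the rectangle $[x_1,x_2]\times[y_1,y_2]$ to the point $(x_2,-x_1,y_2,-y_1)$. Enclosure then becomes dominance. For maxima, remove duplicate points and break ties lexicographically, so that dominance between distinct points becomes strict. Then negate the coordinates and use the set as both $P$ and $Q$ in the emptiness problem.

\begin{corollary}
The 2-d rectangle enclosure problem can be solved in $O(n\sqrt{\lg n}+k)$ expected time. The maxima of $n$ points can be found in $O(n\sqrt{\lg n})$ expected time in 4-d, and in $O(n\lg^{d-4+o(1)}n)$ expected time for any constant $d\ge5$.
\end{corollary}

\paragraph{Conditional optimality in 4-d.}
In the dictionary matching problem of~\cite{KK}, we are given a packed binary text of length $\Theta(n\lg n)$ and $\Theta(n)$ patterns of a common length $\Theta(\lg n)$. We must decide whether some pattern occurs in the text. The best known bound is $O(n\sqrt{\lg n})$. Kempa and Kociumaka prove this problem asymptotically equivalent to one they call string nesting. They observe that the latter asks whether one of $\Theta(n)$ given rectangles contains one of $\Theta(n)$ given points, where all coordinates have $O(\lg n)$ bits.

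Remove duplicate points, regard the points as degenerate rectangles, and apply the map above. The question becomes an instance of 4-d dominance emptiness. The images of the points are pairwise incomparable, so the answer can also be read from the maxima of all the images. An $o(n\sqrt{\lg n})$ algorithm for either problem would thus give one for dictionary matching. So would a reporting algorithm with expected time $o(n\sqrt{\lg n})+O(k)$, with bounded error: stop it after a large constant times its bound for $k=0$, and answer yes if it has not finished.

\paragraph{Open problems.}
The optimality above is only conditional, and we have no comparable evidence for $d\ge5$. We also do not know how to make Theorem~\ref{thm:main} deterministic, as~\cite{ACT} did for the $O(n\lg n+k)$ bound. The main obstacle is to replace the nested samples of Section~\ref{sec:setup} within the same volume.

\appendix
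\section{Appendix}

\subsection{Running Batch Algorithms (Proof of Lemma~\ref{lem:batch})}

For (a), a step of a scan takes constant time. Radix sort in base $\Theta(\sqrt n)$ sorts $s$ records in $O(s+\sqrt n)$ time. The additive terms of the $\ell^{O(1)}$ sorts total $O(n)$.

For (b), fix a small constant $\delta>0$. A run of $\Theta(\delta w/\ell)$ steps of a scan reads and writes at most $\delta w$ bits per list. Its effect is determined by the $O(\ell)$ bits of memory and the next $\delta w$ bits of each input list, whose end is indicated by a sentinel. For each program and each $\ell=O(\sqrt w)$, we tabulate the new memory contents, the number of bits consumed from each list, and the bits written. For small $\delta$ each table has $O(\sqrt n)$ entries, so all tables can be built in $O(n)$ time. A scan of $s$ steps then takes $O(1+s\ell/w)$ time.

A sort consists of $O(\ell)$ passes of binary radix sort, each a stable split by one bit followed by a concatenation. It takes $O(\ell+s\ell^2/w)$ time. The side computation can read or write a single packed record in constant time.

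Lookups are done by sorting both lists and merging them. For a join, sort both lists by key and number the records of the second. One scan computes the range of numbers belonging to each key. A merge with the first list then writes one copy of each of its records for every number in the matching range. Finally, each copy looks up its number in the second list.

\subsection{Corners of a Point Set (Proof of Lemma~\ref{lem:corner})}

For (a), insert the points of $R$ in order of increasing $z$, and maintain the 2-d corners of their $xy$-projections in a search tree. Initially there is one. A new point destroys the 2-d corners strictly above and to the right of it, and creates at most two. A 3-d corner is a 2-d corner together with the $z$-coordinate at which it is destroyed, or $m$ if it survives. This gives the count and the running time.

A range tree tests whether a location is free. If it is, raise its $x$-, $y$-, and $z$-coordinates in turn as far as possible, by three range minimum queries. A point that blocks one coordinate continues to block it when the others are raised, so the result is a corner.

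For (b), let $\theta$ be the sampling probability. The case $\theta=0$ is immediate, and the trivial corner contributes at most $|X|$. Consider a nontrivial corner $v$ of some subset of $X$. Each of its coordinates other than $m$ is the coordinate of a unique point of $X$, which is smaller than $v$ on the other two axes. Let $e_v\le3$ be the number of these points, and let $n_v=|X_v|$. Then $v$ is a corner of $R$ exactly when these $e_v$ points are sampled and no point of $X_v$ is. This has probability $\theta^{e_v}(1-\theta)^{n_v}$.

We have $1-\theta\le e^{-\theta/2}(1-\theta/2)$ and $n_ve^{-\theta n_v/2}\le1/\theta$. Therefore
\[ \sum_v n_v\,\theta^{e_v}(1-\theta)^{n_v}\ \le\ \frac8\theta\sum_v(\theta/2)^{e_v}(1-\theta/2)^{n_v}. \]
The last sum is the expected number of nontrivial corners of a sample with probability $\theta/2$. By (a), it is at most $3\theta|X|/2$. So the nontrivial corners contribute at most $12|X|$.

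\end{document}
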